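\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PT}{P_{\mathcal{T}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ee}{\mathrm{e}}

\title{A short proof of cutoff for random lifts of weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Conchon-Kerjan: with high probability, the lazy random walk on a random $n$-lift of a finite irreducible weighted graph with two cycles has worst-case mixing time $h^{-1}\log n+O(\sqrt{\log n})$, where $h$ is the entropy of the universal cover. Reversibility is not assumed. The proof rests on the hitting probabilities of the cover and on two variance bounds, and the deepest result it quotes is Cheeger's inequality. In an appendix, we also obtain the Gaussian profile conjectured in the original paper.
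\end{abstract}

\section{Introduction}

\subsection{The cutoff phenomenon}
Given a finite Markov chain with transition matrix $P$ and invariant law $\pi$, set
$$d_x(t):=\max_{S}\big(P^t(x,S)-\pi(S)\big),\qquad t_x(\varepsilon):=\inf\{t\geq 0:\ d_x(t)\leq\varepsilon\}.$$
The total variation distance $d_x(t)$ is non-increasing in $t$. The \textbf{worst-case} and \textbf{best-case mixing times} are $t_{max}(\varepsilon):=\max_x t_x(\varepsilon)$ and $t_{min}(\varepsilon):=\min_x t_x(\varepsilon)$. A sequence of chains has a \textbf{cutoff} if, to first order, $t_{max}(\varepsilon)$ does not depend on $\varepsilon\in(0,1)$.

Lubetzky and Sly \cite{LS} established cutoff on random regular graphs. On irregular random graphs the mixing time is governed by an entropy. This was shown in \cite{BLPS} for a typical starting point and in \cite{BLP} for the worst one, by means of harmonic measure and regeneration times on the limiting tree. Sly and Yang \cite{SY} have recently carried that method over to preferential attachment graphs. For walks that do not backtrack, one can work with explicit path weights instead \cite{BS,BCS}. For the simple random walk on regular graphs, there are also proofs from deterministic hypotheses of optimal expansion \cite{LP,Oz,Al}.

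\subsection{Weighted graphs and their lifts}
Let $\cG=(V,E)$ be a finite multigraph. Each edge, loops included, has two distinct orientations, and each oriented edge $e$ has a \textbf{weight} $w(e)\geq0$. The weights leaving any vertex add up to $1$, and no edge has weight zero in both directions. Fix a \textbf{holding probability} $\alpha\in(0,1)$, for instance $\alpha=1/2$. The \textbf{random walk (RW)} stays put with probability $\alpha$, and otherwise follows an outgoing edge drawn according to the weights. We write $P_{\cG}$ for its transition matrix.

An \textbf{$n$-lift} $\cG_n$ has vertex set $V_n=V\times[n]$. It is specified by one permutation $\sigma_e$ of $[n]$ for each $e\in E$: if $e$, oriented once and for all, goes from $u$ to $v$, then $(u,i)$ is joined to $(v,\sigma_e(i))$ for every $i$. In a \textbf{random $n$-lift}, the permutations are independent and uniform. The \textbf{type} of a vertex or oriented edge of $\cG_n$ is its projection on $\cG$. Oriented edges inherit the weight of their type, which defines a RW on $\cG_n$ with matrix $P_n$. If $\pi$ is invariant for $P_{\cG}$, then $\pi_n(u,i):=\pi(u)/n$ is invariant for $P_n$. From now on, distances to equilibrium and mixing times refer to $(P_n,\pi_n)$.

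\subsection{Results}
The hypotheses are those of \cite{CK}:
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $P_{\cG}$ is irreducible;
\item\label{A2} $\cG$ contains two distinct oriented cycles, neither of which is the reverse of the other.
\end{enumerate}
An oriented cycle is a cyclically non-backtracking closed path with positive weights; running several times around a cycle does not count as a new one. A connected multigraph with $|E|\leq|V|$ has at most one cycle, so these hypotheses force $|E|>|V|$. This inequality is our only use of \ref{A2}.

Let $h$ be the entropy of the universal cover of $\cG$ (see Section \ref{sec:h}). We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$''.

\begin{theorem}\label{thm:main}
Assume \ref{A1} and \ref{A2}. Then $h>0$, and for each $\varepsilon\in(0,1)$ there is a constant $K$ such that a random $n$-lift satisfies w.h.p.
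$$\big|t_{max}(\varepsilon)-h^{-1}\log n\big|\leq K\sqrt{\log n}.$$
\end{theorem}

\noindent The lower bound needs no randomness.

\begin{proposition}\label{prop:lower}
Assume \ref{A1} and \ref{A2}. For each $\varepsilon\in(0,1)$ there is a constant $K$ such that, for $n$ large enough, every $n$-lift satisfies $t_{min}(\varepsilon)\geq h^{-1}\log n-K\sqrt{\log n}$.
\end{proposition}

These are the main results of Conchon-Kerjan \cite{CK}, where the error is written $O_{\dP}(\sqrt{\log n})$ and the proof follows the method of \cite{BLPS,BLP}. Bordenave and Lacoin \cite{BL} obtained the first-order asymptotics of the mixing time by another route, which relies on the strong convergence theorem of Bordenave and Collins \cite{BC}. We use no result from these papers.

\subsection{Tools and reasoning}
The \textbf{universal cover} $\cT$ is the tree of non-backtracking paths issued from a vertex of $\cG$, whatever their weights. Like a lift, it carries types, weights and a RW. We call this walk $(\cX_t)$, its transition matrix $\PT$, and its law from $y$ $\dP_y$. The tree looks the same from any two vertices of the same type. If $\circ\in\cT$ and $x\in V_n$ have the same type, there is a unique type-preserving \textbf{covering map} $\phi:\cT\to\cG_n$ with $\phi(\circ)=x$. It sends the oriented edges leaving any $y$ bijectively onto those leaving $\phi(y)$. Hence, under $\dP_\circ$, the process $(\phi(\cX_t))$ is the RW on $\cG_n$ started at $x$.

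Our main objects are the \textbf{hitting probabilities} and the \textbf{Green distance} on $\cT$:
$$F(y,z):=\dP_y(\exists t\geq0:\ \cX_t=z),\qquad D(y,z):=-\log F(y,z)\in[0,\infty],\qquad D_t:=D(\cX_0,\cX_t).$$
The function $D$ need not be symmetric, and $D_t$ is a.s.\ finite. On groups, $D$ was introduced in \cite{BB}, and its speed was identified with the entropy in \cite{BHM}.

\begin{proposition}[\textbf{Concentration of the Green distance}]\label{prop:conc}
There are constants $h>0$ and $C$ such that $\dE_\circ[(D_t-ht)^2]\leq Ct$ for all $\circ\in\cT$ and $t\geq 0$.
\end{proposition}

The reason is that $D$ is additive along geodesics, hence almost additive along the walk. Mathieu and Sisto \cite{MS} derive variance bounds on groups from the same principle. The next statement links $D_t$ to mixing, in the spirit of the comparison with path weights in \cite{BCS}.

\begin{proposition}[\textbf{From the cover to the lift}]\label{prop:upper}
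There are a constant $C$ and integers $r=r_n=O(\log\log n)$ such that a random $n$-lift satisfies w.h.p., for all $t\geq0$,
$$\max_{x\in V_n}d_x(t+2r)\leq\max_{\circ\in\cT}\dP_\circ(D_t\leq\log n)+\frac{C}{\log n}.$$
\end{proposition}

\noindent Its proof has three steps.
\begin{enumerate}[label=\alph*)]
\item Starting from $x$, we reveal $n/\log^2n$ edges by decreasing hitting probability. Chebyshev's inequality shows that the walk is unlikely to reach a revealed edge that closes a cycle, unless $x$ belongs to a set of at most $\log^6n$ bad vertices.
\item If $x$ is not bad, the point at which the walk leaves the explored region has density $O(\log^3n)$ with respect to $\pi_n$, outside an event of small probability. By the spectral gap, $r$ more steps suffice for mixing.
\item The bad set is so small that, by the spectral gap again, the walk is outside it after $r$ steps, wherever it starts.
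\end{enumerate}
Exploring the heaviest edge first and bounding the lost weight by a martingale is an idea of \cite{BS,BCS}. Stopping the walk when it leaves a level set of the Green function is an idea of \cite{BL}. Finishing with the spectral gap is as in \cite{BLPS,CK}.

The simplification has two sources. First, hitting probabilities already account for all backtracking, so one union bound controls the whole trajectory. We need no loop-erased ray, regeneration time or central limit theorem, and one-way edges and dangling trees need no separate treatment. Second, step c) replaces the analysis of short cycles and of many conditioned explorations by which \cite{BLP,CK} reach the worst starting point.

\subsection{Plan}
Section \ref{sec:basic} proves the spectral gap, Section \ref{sec:cover} proves Proposition \ref{prop:conc}, and Section \ref{sec:proofs} proves the remaining statements. The appendix, which is not needed for them, gives the profile of the cutoff. Throughout, \ref{A1} and \ref{A2} hold and $n$ is large. The positive constants $c,C$ may change from line to line. Like those implicit in $O(\cdot)$, they depend only on $(\cG,w,\alpha)$.

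\section{Basic properties}\label{sec:basic}
Random lifts are expanders \cite{AL}, and expansion makes a lazy chain contract in $L^2$ even without reversibility \cite{Mi,Fi}. For completeness we prove both facts. We use \textbf{Cheeger's inequality} \cite{SJ}: if a finite Markov kernel $M$ is reversible for $\mu$, and $\sum_{x\in S,y\notin S}\mu(x)M(x,y)\geq c\min(\mu(S),\mu(S^c))$ for all $S$, then $\langle f,(I-M)f\rangle\geq\frac{c^2}{2}\|f\|^2$ in $L^2(\mu)$ whenever $\mu(f)=0$.

\begin{lemma}[\textbf{Expansion}]\label{lem:gap}
There is $\rho\in(0,1)$ such that a random $n$-lift satisfies w.h.p.\ $\|P_nf\|\leq\rho\|f\|$ in $L^2(\pi_n)$ for all $f$ with $\pi_n(f)=0$.
\end{lemma}

\begin{proof}
Fix a spanning tree of $\cG$ and renumber the fibres $\{u\}\times[n]$ so that its edges carry the identity. The renumbering depends only on the permutations of the tree edges, so the other permutations remain independent and uniform. As $|E|>|V|$, there are at least two of them, say $\sigma_1$ and $\sigma_2$. With $\delta=1/100$, we claim that w.h.p.
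\begin{equation}\label{eq:perm}
\max_{i=1,2}|J\sd\sigma_iJ|\geq\delta\min(|J|,n-|J|)\qquad\text{for all }J\subset[n].
\end{equation}
Taking complements, we may assume $1\leq k:=|J|\leq n/2$. The set $\sigma_iJ$ is a uniform $k$-subset and is determined by $J\sd\sigma_iJ$. At most $(\ee n/(\delta k))^{\delta k}$ subsets of $[n]$ have size at most $\delta k$. So \eqref{eq:perm} fails with probability at most
$$\sum_{1\leq k\leq n/2}\binom nk^{-1}\Big(\frac{\ee n}{\delta k}\Big)^{2\delta k}\leq\sum_{1\leq k\leq n/2}\Big[\Big(\frac{\ee}{\delta}\Big)^{2\delta}\Big(\frac kn\Big)^{1-2\delta}\Big]^k.$$
The bracket is less than $0.6$ and tends to $0$ for fixed $k$, so the sum tends to $0$.

Assume \eqref{eq:perm}. Let $S\subset V_n$ be joined to $S^c$ by $b$ edges, and put $S_u=\{i:(u,i)\in S\}$. An edge $e$ of $\cG$ from $u$ to $v$ accounts for $|\sigma_eS_u\sd S_v|$ of these $b$ edges. Following the spanning tree, we get $|S_u\sd S_v|\leq b$ for all $u,v$. If $J$ is any one of the sets $S_u$, the triangle inequality then gives $|J\sd\sigma_iJ|\leq3b$ for $i=1,2$. Therefore
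$$\min(|S|,|S^c|)\leq|V|\big(\min(|J|,n-|J|)+b\big)\leq|V|(3/\delta+1)\,b.$$
The flow $\sum_{x\in S,y\notin S}\pi_n(x)P_n(x,y)$ equals the flow from $S^c$ to $S$, by invariance of $\pi_n$. Each of the $b$ edges contributes at least $c/n$ to one of the two. Hence both are at least $c\min(\pi_n(S),\pi_n(S^c))$. Cheeger's inequality for $(P_n+P_n^*)/2$ gives $\langle f,(I-P_n)f\rangle\geq c\|f\|^2$ when $\pi_n(f)=0$.

Finally, $(P_n-\alpha I)/(1-\alpha)$ is a Markov kernel preserving $\pi_n$, so $\|P_nf-\alpha f\|\leq(1-\alpha)\|f\|$. Squaring yields
$$\|P_nf\|^2\leq\|f\|^2-2\alpha\langle f,(I-P_n)f\rangle\leq(1-2\alpha c)\|f\|^2.\qedhere$$
\end{proof}

Call a lift \textbf{expanding} if it satisfies the conclusion of Lemma \ref{lem:gap}. On such a lift, for any $S\subset V_n$, the function $P_n^t(\cdot,S)-\pi_n(S)$ has norm at most $\rho^t\sqrt{\pi_n(S)}$. Since $c/n\leq\pi_n(x)\leq1/n$ for all $x$, we obtain a pointwise bound and an $L^1$ bound:
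\begin{align}
P_n^t(x,S)&\leq|S|/n+C\rho^t\sqrt{|S|},\label{eq:small}\\
\sum_{z\in V_n}\big|P_n^t(z,S)-\pi_n(S)\big|&\leq Cn\rho^t.\label{eq:L1}
\end{align}

\section{Study of the universal cover}\label{sec:cover}

\subsection{Hitting probabilities}
Write $[y,z]$ for the geodesic between two vertices of $\cT$, and $\dist(y,z)$ for its length. A walk going from $y$ to $z$ visits every vertex of $[y,z]$. By the strong Markov property,
\begin{equation}\label{eq:add}
D(y,z)=D(y,v)+D(v,z)\qquad\text{for all }v\in[y,z].
\end{equation}
For an oriented edge $(y,z)$ of weight $w$, we have $F(y,z)\geq w$, and $F(y,z)=0$ if $w=0$. Hence
\begin{equation}\label{eq:lip}
D(y,z)<\infty\quad\Longrightarrow\quad D(y,z)\leq C\dist(y,z).
\end{equation}

\begin{lemma}\label{lem:hit}
For all $y,z\in\cT$, all finite $S\subset\cT$, and all $t\geq0$ and $\ell\geq1$:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\PT^t(y,S)\leq C\rho^t\sqrt{|S|}$;
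\item $F(y,z)\leq C\rho^{\dist(y,z)}$;
\item $\sum_{v\in S}F(y,v)\leq C\log(1+|S|)$;
\item the set $B(y,\ell):=\{v:D(y,v)\leq\ell\}$ has at most $C\ell\ee^{\ell}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gap}, an expanding $n$-lift exists for every large $n$. If $\phi$ is a covering map onto it, then $\PT^t(y,S)\leq P_n^t(\phi(y),\phi(S))$. Apply \eqref{eq:small} and let $n\to\infty$ to get (i). Then (ii) and (iii) follow from
$$F(y,z)\leq\sum_{t\geq\dist(y,z)}\PT^t(y,z)\qquad\text{and}\qquad\sum_{v\in S}F(y,v)\leq\sum_{t\geq0}\PT^t(y,S)\leq\sum_{t\geq0}\min\big(1,C\rho^t\sqrt{|S|}\big).$$
By (ii), the set $B=B(y,\ell)$ lies within distance $C\ell$ of $y$, so $\log(1+|B|)\leq C\ell$. Now (iii) gives $|B|\ee^{-\ell}\leq C\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}\label{sec:conc}
Let $a_t(y):=\dE_y[D_t]$. It depends only on the type of $y$, so we also view $a_t$ as a vector in $\dR^V$.

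\medskip\noindent\textbf{Almost additivity.}
Let $x,y\in\cT$ satisfy $D(x,y)<\infty$, and start the walk at $y$. Let $z$ be the vertex common to the three geodesics joining $x$, $y$ and $\cX_t$. By \eqref{eq:add}, the \textbf{defect}
$$R:=D(x,y)+D(y,\cX_t)-D(x,\cX_t)$$
equals $D(z,y)+D(y,z)$. These two terms are finite, being at most $D(x,y)$ and $D(y,\cX_t)$. So $0\leq R\leq C\dist(y,z)$ by \eqref{eq:lip}. If $\dist(y,z)\geq k$, the walk has visited the vertex of $[y,x]$ at distance $k$ from $y$. This has probability at most $C\rho^k$ by Lemma \ref{lem:hit}(ii). Thus $\dE_y[R^2]\leq C$, and in particular, uniformly in $x,y,t$,
\begin{equation}\label{eq:almost}
\dE_y[D(x,\cX_t)]=D(x,y)+a_t(y)+O(1).
\end{equation}

\noindent\textbf{The mean.}
By \eqref{eq:almost} and the Markov property at time $s$,
\begin{equation}\label{eq:rec}
a_{s+t}=a_s+P_{\cG}^sa_t+O(1).
\end{equation}
Taking either index equal to $1$ gives $a_{t+1}=P_{\cG}a_t+O(1)$ and $a_{t+1}=a_t+O(1)$. Hence $(I-P_{\cG})a_t=O(1)$. By \ref{A1}, $I-P_{\cG}$ is invertible on $\{f\in\dR^V:\pi(f)=0\}$, so $a_t=b_t+O(1)$ with $b_t:=\pi(a_t)\geq0$. Integrating \eqref{eq:rec} against $\pi$, we get $|b_{s+t}-b_s-b_t|\leq C$. So $(b_t+C)$ is subadditive and $(b_t-C)$ is superadditive. By Fekete's lemma, $b_t/t$ has a limit $h\geq0$, and $b_t-C\leq ht\leq b_t+C$. Therefore
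\begin{equation}\label{eq:mean}
a_t=ht+O(1).
\end{equation}
If $h$ were $0$, Markov's inequality would give an $\ell$ such that $\PT^t(\circ,B(\circ,\ell))\geq1/2$ for all $t$. This contradicts Lemma \ref{lem:hit}(i) and (iv), so $h>0$.

\medskip\noindent\textbf{The variance.}
Fix $t\geq1$. By \eqref{eq:almost} and \eqref{eq:mean}, for $0\leq s\leq t$,
\begin{equation}\label{eq:doob}
\dE_\circ[D_t\mid\cX_0,\dots,\cX_s]=D_s+h(t-s)+O(1).
\end{equation}
Moreover $|D_{s+1}-D_s|\leq C$ by \eqref{eq:add} and \eqref{eq:lip}. The martingale \eqref{eq:doob} thus has bounded increments, and $\operatorname{Var}(D_t)\leq Ct$. Together with \eqref{eq:mean}, this proves the proposition. \qed

\subsection{The constant $h$ is the entropy}\label{sec:h}
The \textbf{entropy} of $\cT$ is usually defined as the limit in probability of $-t^{-1}\log\PT^t(\circ,\cX_t)$. This limit is the constant $h$ of Proposition \ref{prop:conc}. Indeed, $D_t/t\to h$ in probability and $-\log\PT^t(\circ,\cX_t)\geq D_t$. In the other direction, for $\eta>0$ and $\ell=(h+\eta)t$, Lemma \ref{lem:hit}(iv) gives
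$$\dP_\circ\big(D_t\leq\ell,\ \PT^t(\circ,\cX_t)\leq\ee^{-\ell-\eta t}\big)\leq C\ell\ee^{-\eta t}\longrightarrow0.$$

In \cite{CK}, the entropy is introduced as the limit of $-t^{-1}\log W(\cX_t)$, where $W(y)$ is the probability that the walk from the root $\circ$ eventually stays in the subtree of $y$. This is again $h$. By the strong Markov property, $W(y)$ is $F(\circ,y)$ times a factor that depends only on the type of the last edge of $[\circ,y]$. Hence $-\log W(y)=D(\circ,y)+O(1)$ whenever $W(y)>0$. On some graphs $W(\cX_t)$ can vanish, for instance in a dangling tree, and one must replace $\cX_t$ by its closest ancestor with $W>0$. The walk a.s.\ visits that ancestor after time $t$, so its expected distance to $\cX_t$ is $O(1)$ by Lemma \ref{lem:hit}(ii), and the limit is still $h$.

For example, on the $d$-regular tree with equal weights, $F(y,z)=(d-1)^{-\dist(y,z)}$ and $h=(1-\alpha)\frac{d-2}{d}\log(d-1)$.

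\section{Proofs of Proposition \ref{prop:lower} and Theorem \ref{thm:main}}\label{sec:proofs}
Choose once and for all one vertex of each type in $\cT$. Given $x\in V_n$, we root $\cT$ at the chosen vertex $\circ$ of the same type as $x$, and let $\phi$ be the covering map with $\phi(\circ)=x$.

\subsection{The lower bound: proof of Proposition \ref{prop:lower}}
Let $\ell=\log n-2\log\log n$. In any $n$-lift, the set $S=\phi(B(\circ,\ell))$ satisfies $\pi_n(S)\leq C/\log n$ by Lemma \ref{lem:hit}(iv). So for all $x$ and $t$,
\begin{equation}\label{eq:lower}
d_x(t)\geq\dP_\circ(D_t\leq\log n-2\log\log n)-\frac{C}{\log n}.
\end{equation}
Take $t=\lfloor h^{-1}\log n-K\sqrt{\log n}\rfloor$. By Proposition \ref{prop:conc} and Chebyshev's inequality, the right side is at least $1-C/K^2-o(1)$. This exceeds $\varepsilon$ if $K$, and then $n$, are large enough. \qed

\subsection{The upper bound: proofs of Proposition \ref{prop:upper} and Theorem \ref{thm:main}}
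Set
$$m:=\Big\lfloor\frac{n}{\log^2n}\Big\rfloor,\qquad r:=\Big\lceil\frac{4\log\log n}{\log(1/\rho)}\Big\rceil,\qquad\text{so that }\rho^r\leq\frac1{\log^4n}.$$
Write $F(y):=F(\circ,y)$. By \eqref{eq:add}, $F$ does not increase from a parent to a child. For $y\neq\circ$, let $e_y$ be the oriented edge from the parent of $y$ to $y$.

\subsubsection*{a) Exploring by decreasing hitting probability}
We reveal edges of the random lift one at a time, while growing a subtree $U\ni\circ$ of $\cT$. The vertices outside $U$ whose parent is in $U$ are split into a set $A$ of \textbf{active} vertices and a set $L$ of \textbf{lost} vertices. At first $U=\{\circ\}$, all children of $\circ$ are active, and nothing is revealed. We maintain two properties:
\begin{itemize}
\item $\phi$ is injective on $U$, and every revealed edge has both ends in $\phi(U)$;
\item an oriented edge of $\cT$ starting in $U$ has an unrevealed image if and only if it ends in $A$.
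\end{itemize}
The first one implies that distinct oriented edges starting in $U$ have distinct images.

At step $k=1,\dots,m$, pick $y_k\in A$ maximizing $F$, breaking ties by a fixed rule, and reveal the edge $\phi(e_{y_k})$. There are two cases.
\begin{enumerate}
\item If $\phi(y_k)\notin\phi(U)$, move $y_k$ to $U$ and make its children active.
\item If $\phi(y_k)=\phi(u)$ with $u\in U$, we say that step $k$ is a \textbf{collision}. The reverse of $\phi(e_{y_k})$ leaves $\phi(u)$ and was unrevealed until now. So it equals $\phi(e_{y'})$ for an active child $y'\neq y_k$ of $u$. Move both $y_k$ and $y'$ to $L$.
\end{enumerate}
The two properties are preserved in either case. We stop early if $A$ becomes empty. Let $I_k=1$ if step $k$ takes place and is a collision, and $I_k=0$ otherwise. Call $x$ \textbf{good} if
$$\sum_{k=1}^m\frac{I_k}{k}\leq\frac{3}{\log^2n},$$
and \textbf{bad} otherwise. This depends only on $x$ and on the lift.

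\begin{lemma}\label{lem:bad}
W.h.p., a random $n$-lift has at most $\log^6n$ bad vertices.
\end{lemma}

\begin{proof}
Fix $x$. Before step $k$, we have $|U|\leq k$, and $k-1$ edges are revealed. Step $k$ asks for a new value of some $\sigma_e$ or $\sigma_e^{-1}$. Given the past, $\phi(y_k)$ is therefore uniform among at least $n-k+1$ vertices. So the conditional probability $p_k$ that $I_k=1$ is at most $2k/n$, and $\sum_kp_k/k\leq2/\log^2n$. The variables $I_k-p_k$ are martingale differences, whence
$$\dE\Big[\Big(\sum_{k=1}^m\frac{I_k-p_k}{k}\Big)^2\Big]\leq\sum_{k=1}^m\frac{2}{kn}\leq\frac{C\log n}{n}.$$
By Chebyshev's inequality, $x$ is bad with probability at most $C(\log^5n)/n$. The expected number of bad vertices is thus $O(\log^5n)$, and Markov's inequality concludes.
\end{proof}

\subsubsection*{b) Mixing from a good vertex}

\begin{lemma}\label{lem:good}
If $x$ is a good vertex of an expanding lift, then for all $t\geq0$,
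$$d_x(t+r)\leq\dP_\circ(D_t\leq\log n)+\frac{C}{\log n}.$$
\end{lemma}

\begin{proof}
The lift is fixed here, and only the walk is random. The vertices $y_k$ are distinct, and $\max_AF$ does not increase during the exploration. By Lemma \ref{lem:hit}(iii),
$$kF(y_k)\leq F(y_1)+\dots+F(y_k)\leq C\log n.$$
So any vertex that is active at step $k$ or later satisfies $F\leq C(\log n)/k$. From now on $U,A,L$ denote the final sets. Each collision loses two active vertices and $x$ is good, so
\begin{equation}\label{eq:weights}
\sum_{y\in L}F(y)\leq C\log n\sum_{k=1}^m\frac{I_k}{k}\leq\frac{C}{\log n},\qquad\quad F(y)\leq\frac{C\log n}{m}\quad\text{for all }y\in A.
\end{equation}

Let $\tau$ be the first time at which $(\cX_s)$ is outside $U$. Either $\tau>t$, or $\tau\leq t$ and $\cX_\tau\in L$, or $\tau\leq t$ and $\cX_\tau\in A$. We treat these three events in turn.

A vertex $y$ with $D(\circ,y)>\log n$ has $\PT^t(\circ,y)\leq F(y)<1/n$. As $|U|\leq m+1$,
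$$\dP_\circ(\tau>t)\leq\PT^t(\circ,U)\leq\dP_\circ(D_t\leq\log n)+\frac{m+1}{n}.$$
By \eqref{eq:weights} and a union bound, the second event has probability at most $C/\log n$. For the third, recall that the oriented edges $\phi(e_y)$, $y\in A$, are distinct. So a vertex $z\in V_n$ has at most $\deg(z)\leq C$ preimages in $A$, and \eqref{eq:weights} gives, for every $s$,
$$\nu_s(z):=\dP_\circ\big(\tau=s,\ \cX_s\in A,\ \phi(\cX_s)=z\big)\leq\frac{C\log^3n}{n}.$$

Now let $S\subset V_n$. Split the expectation of $\mathbf 1_S(\phi(\cX_{t+r}))-\pi_n(S)$ according to the three events, and use the Markov property at time $\tau$ on the third:
$$P_n^{t+r}(x,S)-\pi_n(S)\leq\dP_\circ(D_t\leq\log n)+\frac{C}{\log n}+\sum_{s=0}^t\sum_{z\in V_n}\nu_s(z)\big(P_n^{t+r-s}(z,S)-\pi_n(S)\big).$$
By \eqref{eq:L1}, the double sum is at most $C\log^3n\sum_{j\geq r}\rho^j\leq C/\log n$.
\end{proof}

\subsubsection*{c) Arbitrary starting points}

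\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemmas \ref{lem:gap} and \ref{lem:bad}, w.h.p.\ the lift is expanding and its set $S$ of bad vertices has size at most $\log^6n$. For every $x\in V_n$, \eqref{eq:small} then gives
$$P_n^r(x,S)\leq\frac{\log^6n}{n}+C\rho^r\log^3n\leq\frac{C}{\log n}.$$
By the Markov property at time $r$, $d_x(t+2r)\leq P_n^r(x,S)+\max_{x'\notin S}d_{x'}(t+r)$. It remains to apply Lemma \ref{lem:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t=\lceil h^{-1}\log n+K\sqrt{\log n}\rceil$. By Proposition \ref{prop:conc} and Chebyshev's inequality, $\max_\circ\dP_\circ(D_t\leq\log n)\leq C/K^2$ for large $n$. Choose $K$ so that $C/K^2<\varepsilon$. By Proposition \ref{prop:upper}, w.h.p.
$$t_{max}(\varepsilon)\leq t+2r\leq h^{-1}\log n+(K+1)\sqrt{\log n}.$$
Proposition \ref{prop:lower} gives the matching lower bound.
\end{proof}

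\section{Appendix: the Gaussian profile}
Proposition \ref{prop:upper} and \eqref{eq:lower} lose only terms of order $\log\log n$, so they also determine the shape of the cutoff. The following profile is conjectured in \cite{CK}, where the lower bound is proved. We do not know of an earlier proof of the upper bound.

\begin{theorem}
Assume \ref{A1} and \ref{A2}. There is $\gamma>0$ such that, for every $\lambda\in\dR$ and for $t_n=\lfloor h^{-1}\log n+\lambda\gamma h^{-3/2}\sqrt{\log n}\rfloor$, a random $n$-lift satisfies
$$\max_{x\in V_n}\Big|d_x(t_n)-\frac1{\sqrt{2\pi}}\int_\lambda^\infty\ee^{-u^2/2}\,du\Big|\longrightarrow0\quad\text{in probability.}$$
\end{theorem}

\begin{proof}
Let $N_t:=D_t-ht$. Apply \eqref{eq:lower} with $t=t_n$ and Proposition \ref{prop:upper} with $t=t_n-2r$. There are finitely many types, so it suffices to show that $N_t/\sqrt t$ converges in law to $\mathcal N(0,\gamma^2)$ under each $\dP_\circ$, with the same $\gamma>0$. As in \cite{MS}, we cut the trajectory into blocks.

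\medskip\noindent\textbf{The limiting variance.}
Let $v_t(\circ):=\dE_\circ[N_t^2]$. By Section \ref{sec:conc}, $N_{s+t}=N_s+N'-R$, where $\dE_\circ[R^2]\leq C$, and where $N':=D(\cX_s,\cX_{s+t})-ht$ has conditional mean $O(1)$ given the first $s$ steps. Expanding the square and using Proposition \ref{prop:conc},
$$v_{s+t}=v_s+P_{\cG}^sv_t+O(\sqrt{s+t}).$$
Arguing as after \eqref{eq:rec}, we get $v_t=\beta_t+O(\sqrt t)$, where $\beta_t:=\pi(v_t)\geq0$ satisfies $\beta_{s+t}\leq\beta_s+\beta_t+C\sqrt{s+t}$. The limit in Fekete's lemma still exists with an error term $g(s+t)$, provided that $g$ is non-decreasing and $\sum_t g(t)/t^2<\infty$ \cite{Ha}. Hence $v_t/t\to\gamma^2$ for some $\gamma\geq0$ that does not depend on the type.

\medskip\noindent\textbf{Convergence in law.}
Let $q=\lfloor t^{2/3}\rfloor$ and $k=\lfloor t/q\rfloor$. The variables
$$\zeta_j:=D(\cX_{(j-1)q},\cX_{jq})-a_q(\cX_{(j-1)q}),\qquad1\leq j\leq k,$$
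are martingale differences. The difference $N_t-\sum_j\zeta_j$ consists of at most $k$ defects, $k$ bounded centring errors and one incomplete block. Its $L^1$ norm is therefore $O(k+\sqrt q)=o(\sqrt t)$. The conditional variance of $\zeta_j$ is $(\gamma^2+o(1))q$, uniformly. Also $\dE_\circ[\zeta_j^4]\leq Cq^2$, by Azuma's inequality for the martingale \eqref{eq:doob}. So the conditional variances of the $\zeta_j/\sqrt t$ add up to $\gamma^2+o(1)$, and their fourth moments add up to $o(1)$. Under these two conditions, the martingale central limit theorem \cite[Corollary 3.1]{HH} gives $\sum_j\zeta_j/\sqrt t\to\mathcal N(0,\gamma^2)$ in law.

\medskip\noindent\textbf{Positivity.}
Write $\cX_t=\mathcal Y_{J_t}$, where $\mathcal Y$ is the walk without holding and $J_t$ is an independent binomial variable with parameters $t$ and $1-\alpha$. The walk $\mathcal Y$ has the same hitting probabilities as $\cX$. The proof of \eqref{eq:mean} used only \ref{A1} and properties of $F$, so it applies to $\mathcal Y$. Thus $\dE_\circ[D_t\mid J_t]=h'J_t+O(1)$ for some $h'$, and taking expectations gives $h'=h/(1-\alpha)$. Since $\operatorname{Var}(D_t)\geq\operatorname{Var}(\dE_\circ[D_t\mid J_t])$, we conclude that $\gamma^2\geq\alpha h^2/(1-\alpha)>0$.
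\end{proof}

\end{document}
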